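\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A sharp threshold for strong solutions]{A sharp threshold for strong
solutions to singular stochastic partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when solutions to certain singular, quasilinear SPDE are
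analytically strong. First, we consider the stochastic fast diffusion equation
$dX=\Delta(|X|^{m-1}X)dt+dW$ on the torus, in any dimension and with
non-degenerate additive noise. Its solution is strong if and only if $m>1/3$.
For the one-dimensional stochastic $p$-Laplace equation the corresponding
condition is $p>4/3$. The proof identifies exactly which negative moments of
$X$ are finite, and thereby controls the trace term in It\^o's formula for the
energy. Second, we show that in dimensions one and two the stochastic total
variation flow has no nonzero strong solution if the noise separates points.
\end{abstract}
\maketitle

\section{Introduction}

Many SPDE with singular diffusivity are gradient flows of a convex energy,
perturbed by noise. A basic example is the stochastic fast diffusion equation
\begin{equation}\label{eq:fd-intro}
dX_t=\Delta\big(|X_t|^{m-1}X_t\big)dt+dW_t,\qquad m\in(0,1),
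\end{equation}
with a spatially regular Wiener process $W=\sum_kg_k\beta^k$. Its drift is
$-\partial\vp$, where $\vp(v)=\frac1{m+1}\int|v|^{m+1}dx$ and the subgradient is
taken in $H=H^{-1}$. Variational solutions to equations of this type were
constructed in \cite{RRW07}. Without noise, solutions of finite initial energy
are \emph{strong}: the drift is square integrable in time with values in $H$.
We ask whether this remains true in the presence of noise.

The known route to strong solutions is It\^o's formula for the energy, which
informally reads
\begin{equation}\label{eq:energy-intro}
\E\vp(X_T)+\E\int_0^T\|\partial\vp(X_t)\|_H^2dt
=\vp(x_0)+\frac12\E\int_0^T\sum_kD^2\vp(X_t)(g_k,g_k)dt.
\end{equation}
Gess \cite{Ges12} used it for porous medium equations and for the $p$-Laplace
equation
\begin{equation}\label{eq:plap-intro}
dY_t=\dv\big(|\nabla Y_t|^{p-2}\nabla Y_t\big)dt+dW_t
\end{equation}
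with $p\ge2$; see \cite{Wic23} for the time regularity in that range. Gess and
R\"ockner \cite{GR17} extended the method to smooth energies of linear growth,
by proving \eqref{eq:energy-intro} for uniformly parabolic approximations. In
\cite{Ges12,GR17} the trace term on the right is dominated by quantities that
are already controlled, or is cancelled by part of the drift.

For \eqref{eq:fd-intro} the trace term equals
\begin{equation}\label{eq:trace-intro}
m\int G\,|X_t|^{m-1}dx,\qquad G:=\sum_kg_k^2,
\end{equation}
and it is singular where $X_t$ vanishes. Linear multiplicative noise removes the
singularity, and for such noise strong solutions were obtained in \cite{GR15};
see also \cite{CGT24}. For additive noise we know of no $m\in(0,1)$ for which
the question had been decided either way. The same holds for
\eqref{eq:plap-intro} with $p\in(1,2)$. In the limiting case of the total
variation flow
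\begin{equation}\label{eq:tv-intro}
dX_t\in\dv\Big(\frac{\nabla X_t}{|\nabla X_t|}\Big)dt
+\sum_kg_k(\cdot,X_t)d\beta^k_t,
\end{equation}
solutions are defined as limits \cite{GT14} or by stochastic variational
inequalities (SVI) \cite{BDPR09,BR13}. In \cite{GR17} the need for SVI is
attributed to the singularity of $\xi/|\xi|$, but to our knowledge it had not
been shown that strong solutions actually fail to exist.

We answer the question for \eqref{eq:fd-intro} on the torus, in every dimension,
when $G>0$.% summary of the main theorem
The central result is
\begin{equation}\label{eq:neg-intro}
\E\int_0^T\!\!\int|X_t|^{-\theta}dx\,dt<\infty
\quad\Longleftrightarrow\quad\theta<\frac{1+m}2 .
\end{equation}
Thus the trace term is integrable exactly when $m>1/3$. For these $m$ the method
of \cite{GR17} then yields a strong solution. For $m\le1/3$ we read
\eqref{eq:energy-intro} in the opposite direction and show that, almost surely,
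the solution is strong on no time interval. For \eqref{eq:plap-intro} in one
dimension this gives the threshold $p=4/3$. As a second result we prove that
\eqref{eq:tv-intro} has no nonzero strong solution in dimensions one and two,
for a class of noises that includes the usual additive and linear multiplicative
ones.

The exponent in \eqref{eq:neg-intro} is suggested by scaling. The noise moves
$X$ by an amount $s$ in time $s^2$, and the diffusivity at height $s$ is
$s^{m-1}$. So $\{|X|\le s\}$ should be a layer of thickness $s^{(1+m)/2}$ around
the zero set. The difficulty is to show that this layer does not fold or branch
as $s\to0$. For this we double the variables, as in the proof of
$L^1$-contraction for degenerate parabolic equations \cite{CP03,DHV16,DGG19}.
That computation produces a nonnegative term, which is normally discarded. We
show that it controls a quadratic form of De Giorgi's excess (cf. \cite{Giu84})
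of the level sets of $X$, and use it to close an estimate across scales.

Several cases are not settled here. For \eqref{eq:fd-intro} we do not treat
Dirichlet boundary conditions or noise with $\min G=0$. We also leave open
\eqref{eq:plap-intro} for $d\ge2$ and $p\in(4/3,2)$, and \eqref{eq:tv-intro} for
$d\ge3$.

\subsection{Notation}
Let $\T^d=\R^d/\mathbb{Z}^d$, $r^{[\gamma]}=|r|^{\gamma-1}r$ and
$|0|^{-\theta}=\infty$. We write $\|\cdot\|_q$ for the $L^q$ norm and set
$\|\nabla u\|_2=\infty$ if $u\notin H^1$. The $\beta^k$ are independent Brownian
motions with respect to a filtration satisfying the usual conditions, and $T>0$
is fixed. We abbreviate
\[
\av{f}:=\E\int_0^T\!\!\int_{\T^d}f\,dx\,dt,\qquad
\delta_yf:=f(\cdot+y)-f .
\]
For a kernel $j$ on $\R^n$ we put $j_h=h^{-n}j(\cdot/h)$. In convolutions,
functions on $\T^d$ are regarded as periodic functions on $\R^d$. Positive
constants $c,C$ may vary between occurrences.

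\section{Stochastic fast diffusion with (periodic) additive noise}
\label{sec:fd}

Let $d\ge1$ and $m\in(0,1)$. On $\T^d$ we study
\begin{equation}\label{eq:fd}
dX_t=\Delta X_t^{[m]}dt+\sum_{k=1}^\infty g_k\,d\beta^k_t,\qquad X_0=x_0,
\end{equation}
where $x_0\in L^4$ has mean zero and
\begin{enumerate}
\item[(B)] the $g_k\in C^1(\T^d)$ have mean zero,
$\sum_k\|g_k\|_{C^1}^2<\infty$, and $G:=\sum_kg_k^2>0$ on $\T^d$.
\end{enumerate}
The function $G$ is continuous, so $\min G>0$. We write $W=\sum_kg_k\beta^k$.

\begin{example}
The two modes $g_1=\cos(2\pi x_1)$, $g_2=\sin(2\pi x_1)$ satisfy (B). More
generally, $G$ is a positive constant for every nonzero, spatially homogeneous
noise.
\end{example}

Let $H$ be the space of elements of $H^{-1}(\T^d)$ with mean zero, normed by
$\|(-\Delta)^{-1/2}\cdot\|_2$. Note that
$\|\Delta v^{[m]}\|_H=\|\nabla v^{[m]}\|_2$.

\begin{defn}
A \emph{solution} to \eqref{eq:fd} is an adapted, $H$-continuous process
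$X\in L^2(\Omega\times(0,T);L^2)$ such that, $\PP$-a.s.,
\[
X_t=x_0+\Delta\int_0^tX_s^{[m]}ds+W_t\quad\text{for all }t\in[0,T]
\]
in the sense of distributions. It is \emph{strong} if
$\Delta X^{[m]}\in L^2(\Omega\times(0,T);H)$.
\end{defn}

Throughout this section we set
\[
\alpha:=\frac{1+m}2 .
\]

\begin{thm}\label{thm:fd}
Assume (B). Then \eqref{eq:fd} has a unique solution $X$, and the following
hold.
\begin{enumerate}
\item For $\theta>0$ we have $\av{|X|^{-\theta}}<\infty$ if and only if
$\theta<\alpha$. Moreover, $X^{[\gamma]}\in L^2(\Omega\times(0,T);H^1)$ for all
$\gamma\in(\alpha/2,\alpha]$.
\item If $m>1/3$, then $X$ is a strong solution.
\item If $m\le1/3$, then $\PP$-a.s.
\[
\int_{t_0}^{t_1}\|\nabla X_t^{[m]}\|_2^2\,dt=\infty
\quad\text{for all }0\le t_0<t_1\le T.
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:plap}
Let $p\in(1,2)$, $y_0\in W^{1,4}(\T^1)$ and $f_k\in C^2(\T^1)$ with
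$\sum_k\|f_k\|_{C^2}^2<\infty$ and $\sum_k(f_k')^2>0$. Let $Y$ be the variational
solution to
\[
dY_t=\partial_x(\partial_xY_t)^{[p-1]}dt+\sum_kf_k\,d\beta^k_t,\qquad Y_0=y_0.
\]
If $p>4/3$, its drift belongs to $L^2(\Omega\times(0,T);L^2)$. If $p\le4/3$,
then almost surely the drift belongs to $L^2(t_0,t_1;L^2)$ for no $t_0<t_1$.
\end{cor}

\begin{proof}
Let $X$ solve \eqref{eq:fd} with $m=p-1$, $g_k=f_k'$ and $x_0=y_0'$. Take the
spatial primitive of $X_t$ whose mean is that of $y_0+\sum_kf_k\beta^k_t$. It is
a variational solution, so it equals $Y_t$ by uniqueness. Its drift is
$\partial_xX^{[m]}$, and Theorem \ref{thm:fd} applies.
\end{proof}

Data depending only on $x_1$ show that, for $p\le4/3$, strong solutions to
\eqref{eq:plap-intro} can fail to exist in every dimension, even for smooth data
and noise.

We prove Theorem \ref{thm:fd} through estimates for a uniformly parabolic
approximation. For $\ve\in(0,1)$ let
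\[
a_\ve(r):=m\big(\min\{\max\{|r|,\ve\},\ve^{-1}\}\big)^{m-1},\qquad
\phi_\ve(r):=\int_0^ra_\ve(\xi)d\xi .
\]
Then
\begin{equation}\label{eq:phi-eps}
|\phi_\ve(r)-r^{[m]}|\le\ve^m+\ve^{1-m}|r|.
\end{equation}
Since $a_\ve$ is bounded above and away from zero, the equation
\[
dX^\ve_t=\Delta\phi_\ve(X^\ve_t)dt+dW_t,\qquad X^\ve_0=x_0,
\]
has a unique variational solution in $H$ (cf. \cite[Theorem 4.2.4]{PR07}). The
$L^2$ estimate for its Galerkin approximations by trigonometric polynomials
shows that
\begin{equation}\label{eq:class}
X^\ve\in L^2(\Omega;L^\infty(0,T;L^2))\cap L^2(\Omega\times(0,T);H^1).
\end{equation}

We use It\^o's formula in the following form (cf. \cite[Appendix A]{DHV16}). Let
$u$ belong to the space in \eqref{eq:class}. Suppose that
$du=\dv J\,dt+\sum_kh_kd\beta^k$ between two stopping times, where $J$ is square
integrable in $(\omega,t,x)$ and $\sum_k\|h_k\|_\infty^2<\infty$. If $F\in C^2$
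has bounded second derivative and $\zeta$ is smooth, then
\begin{equation}\label{eq:ito}
\begin{aligned}
d\int\zeta F(u)dx={}&\int\Big(-\nabla(\zeta F'(u))\cdot J
+\frac12\zeta F''(u)\sum_kh_k^2\Big)dx\,dt\\
&+\sum_k\int\zeta F'(u)h_k\,dx\,d\beta^k .
\end{aligned}
\end{equation}
This follows by mollifying $u$ in space, and the last term is a martingale. In
particular, for convex $F$ with $F(0)=F'(0)=0$,
\begin{equation}\label{eq:entropy}
\av{F''(X^\ve)a_\ve(X^\ve)|\nabla X^\ve|^2}
\le\int F(x_0)dx+\frac12\av{GF''(X^\ve)}.
\end{equation}

\begin{lem}\label{lem:approx}
There is a unique solution $X$ to \eqref{eq:fd}. It belongs to the space in
\eqref{eq:class}, and $X^\ve\to X$ in $L^2(\Omega\times(0,T);L^2)$ as $\ve\to0$.
\end{lem}

\begin{proof}
Formula \eqref{eq:ito} with $F(r)=r^2$ and the Burkholder--Davis--Gundy
inequality give $\E\sup_t\|X^\ve_t\|_2^2\le C$. Next take
$F''(r)=1+\min\{r^2,n\}$ in \eqref{eq:entropy} and let $n\to\infty$. Since
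$x_0\in L^4$ and $(1+r^2)a_\ve(r)\ge m$, we get $\av{|\nabla X^\ve|^2}\le C$.

The noise cancels in $X^\ve-X^{\ve'}$. For $\ve'\le\ve$, monotonicity of
$r\mapsto r^{[m]}$ and \eqref{eq:phi-eps} yield
\[
\frac{d}{dt}\|X^\ve-X^{\ve'}\|_H^2
\le C(\ve^m+\ve^{1-m})\big(1+\|X^\ve\|_2^2+\|X^{\ve'}\|_2^2\big).
\]
Hence $X^\ve$ converges in $L^2(\Omega;C([0,T];H))$. By interpolation with the
$H^1$ bound it also converges in $L^2(\Omega\times(0,T);L^2)$. The limit is a
solution and inherits both bounds. For two solutions $X,X'$ the same computation
gives $\frac{d}{dt}\|X-X'\|_H^2\le0$.
\end{proof}

In the next four lemmas we fix $\theta\in(0,\alpha)$ and $\ve\in(0,1)$, and write
$v=X^\ve$, $a=a_\ve$. Define
\[
\mu(b):=\av{\one_{\{|v|\le b\}}},\qquad
A:=1+\sup_{b\ge\ve}b^{-\theta}\mu(b).
\]
Since $\mu\le T$, the number $A$ is finite. Our aim is to bound it independently
of $\ve$. Constants may depend on $d,m,\theta,T,\|x_0\|_4$ and the $g_k$. They do
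not depend on $\ve$, on $A$, or on other parameters unless a subscript says so.

Let $E(b,y)$ be the set of $(\omega,t,x)$ for which the closed interval with
endpoints $v_t(x)$ and $v_t(x+y)$ meets $[-b,b]$.

\begin{lem}\label{lem:basic}
For all $y\in\R^d$,
\begin{align}
\av{\one_{\{|v|\le b\}}a(v)|\nabla v|^2}&\le CAb^\theta
&&\text{if }\ve\le b\le1,\label{eq:diss}\\
\av{\one_{E(b,y)}}&\le CAb^\theta\big(1+|y|^2b^{-2\alpha}\big)
&&\text{if }b\ge\ve.\label{eq:cross}
\end{align}
\end{lem}

\begin{proof}
In \eqref{eq:entropy} choose $\one_{[-b,b]}\le F''\le\one_{[-2b,2b]}$. Then
$F(r)\le2b|r|$, so the left side of \eqref{eq:diss} is at most
$C(b+\mu(2b))\le CAb^\theta$.

Estimate \eqref{eq:cross} is trivial for $b>1/2$. For $b\le1/2$ let $\Phi$ be a
primitive of $\one_{[-2b,2b]}\sqrt a$. On $E(b,y)\cap\{|v|>2b\}$ the interval
between $v(x)$ and $v(x+y)$ contains $[b,2b]$ or $[-2b,-b]$. Hence
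$|\delta_y\Phi(v)|\ge cb^\alpha$ there. Since
$\|\delta_y\Phi(v)\|_2\le|y|\,\|\nabla\Phi(v)\|_2$, we obtain
\[
\av{\one_{E(b,y)}}\le\mu(2b)+C|y|^2b^{-2\alpha}\av{|\nabla\Phi(v)|^2},
\]
and \eqref{eq:diss} completes the proof.
\end{proof}

The part of $\{|v|\le s\}$ that lies within distance $h$ of larger values is
measured by
\[
D(s,h):=\fint_{|y|\le h}\av{\one_{\{|v|\le s,\ |v(\cdot+y)|\ge2s\}}}dy .
\]
We first show that the noise makes the remaining part small. This is the only
point in the bound on $A$ where $\min G>0$ is used.

\begin{lem}\label{lem:noise}
There is a constant $r_0\in(0,1/2]$ such that, for $K\ge2$ and
$\ve\le s\le r_0/K$,
\[
\mu(s)\le CK^{\theta-1}As^\theta+CK\,D\big(s,(Ks)^\alpha\big).
\]
\end{lem}

\begin{proof}
Put $r=Ks$ and $h=r^\alpha$. Choose $f\in C^2(\R)$ with $f(\xi)=\xi$ on $[-r,r]$,
$0\le f'\le\one_{[-2r,2r]}$ and $|f''|\le C/r$. Let $j$ be a smooth, even
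probability density supported in the unit ball, and set $U=j_h*f(v)$. By
\eqref{eq:ito}, for each $x$ we have
$dU=\mathfrak b\,dt+\sum_k\mathfrak s_kd\beta^k$ with
\[
\mathfrak b=\Delta j_h*\Gamma(v)
+j_h*\Big[f''(v)\Big(\frac G2-a(v)|\nabla v|^2\Big)\Big],\qquad
\mathfrak s_k=j_h*\big(f'(v)g_k\big).
\]
Here $\Gamma(\xi)=\int_0^\xi f'a$. We have $|\Gamma|\le Cr^m$, and
$\delta_y\Gamma(v)$ vanishes outside $E(2r,y)$. As $\Delta j_h$ has mean zero,
\[
|\Delta j_h*\Gamma(v)|\le Ch^{-2}r^m\fint_{|y|\le h}\one_{E(2r,y)}dy .
\]
Since $h^2=r^{1+m}$, Lemma \ref{lem:basic} gives
$\av{|\mathfrak b|}\le CAr^{\theta-1}$.

Let $\Psi\in C^2(\R)$ satisfy $\Psi(0)=\Psi'(0)=0$ and
$\one_{[-3s,3s]}\le\Psi''\le\one_{[-4s,4s]}$. Then $|\Psi'|\le4s$ and
$0\le\Psi(U)\le8sr$. Write $|\mathfrak s|^2=\sum_k\mathfrak s_k^2$. We apply
It\^o's formula to $\Psi(U)$ and integrate in $x$ to find
\begin{equation}\label{eq:localtime}
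\av{\one_{\{|U|\le3s\}}|\mathfrak s|^2}\le Csr+CAsr^{\theta-1}
\le CK^{\theta-1}As^\theta .
\end{equation}

Let $\chi=j_h*\one_{\{|v|\ge2s\}}$. Since $f'=1$ on $[-2s,2s]$, condition (B)
implies
\[
|U|\le2s+2r\chi,\qquad|\mathfrak s|\ge\sqrt G-C_1(h+\chi).
\]
Fix $r_0,\chi_0\in(0,1/2]$ with
$C_1(r_0^\alpha+\chi_0)\le\frac12\min\sqrt G$. On $\{\chi\le\chi_0/K\}$ we then
have $|U|\le3s$ and $|\mathfrak s|^2\ge\frac14\min G$. Therefore
\[
\mu(s)\le C\av{\one_{\{|U|\le3s\}}|\mathfrak s|^2}
+\frac K{\chi_0}\av{\one_{\{|v|\le s\}}\chi}.
\]
The last average is at most $CD(s,h)$, and \eqref{eq:localtime} gives the claim.
\end{proof}

To estimate $D$ we need to know that the level sets of $v$ are nearly flat. Fix
an even probability density $\kappa\in C_c^\infty(-1,1)$. Let $\varrho$ be the
probability density on $\R^d$ proportional to $\exp(-\sqrt{1+|z|^2})$. It
satisfies
\begin{equation}\label{eq:kernel}
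|\nabla\varrho|+|\Delta\varrho|\le C\varrho,\qquad
\varrho(z+z')\ge e^{-|z'|}\varrho(z).
\end{equation}
Given $\sigma,R>0$ and a level $\ell\in\R$, we define
\[
u_\ell:=\int_{-\infty}^{v}\kappa_\sigma(\xi-\ell)\sqrt{a(\xi)}\,d\xi,\qquad
M_\ell:=\varrho_R*|\nabla u_\ell|,\qquad V_\ell:=\varrho_R*\nabla u_\ell .
\]
Thus $u_\ell$ is a multiple of a smoothed indicator function of $\{v>\ell\}$. We
have $|V_\ell|\le M_\ell$, and the gap measures how much the normal to the level
set varies at scale $R$. The following bound on this gap is the main estimate.

\begin{lem}\label{lem:excess}
Let $\ve\le S\le1$, $R=S^\alpha$ and $0<\sigma\le S/8$. Then
\[
\int_\R\av{M_\ell^2-|V_\ell|^2}d\ell
\le C\Big(1+\frac{R^2}\sigma+A\,\frac{\sigma^mS^\theta}{R^2}\Big).
\]
\end{lem}

\begin{proof}
Let $F$ be given by $F(0)=F'(0)=0$ and $F''=\kappa_\sigma*\kappa_\sigma$. Then
$0\le F(r)\le|r|$ and $F''\le C/\sigma$. For $y\in\R^d$ write $v_1=v(\cdot+y)$,
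$v_2=v$ and $a_i=a(v_i)$. The noise coefficients of $v_1-v_2$ are
$\delta_yg_k$. Hence \eqref{eq:ito} and (B) give
\begin{equation}\label{eq:doubling}
\av{F''(v_1-v_2)\,\nabla(v_1-v_2)\cdot(a_1\nabla v_1-a_2\nabla v_2)}
\le2\|x_0\|_1+C\frac{|y|^2}\sigma .
\end{equation}
From $a_1|\nabla v_1|^2+a_2|\nabla v_2|^2\ge2\sqrt{a_1a_2}\,|\nabla v_1||\nabla v_2|$
we get
\begin{align*}
\nabla(v_1-v_2)\cdot(a_1\nabla v_1-a_2\nabla v_2)
\ge{}&2\sqrt{a_1a_2}\big(|\nabla v_1||\nabla v_2|-\nabla v_1\cdot\nabla v_2\big)\\
&-(\sqrt{a_1}-\sqrt{a_2})^2\,\nabla v_1\cdot\nabla v_2 .
\end{align*}
Since $F''(v_1-v_2)=\int\kappa_\sigma(v_1-\ell)\kappa_\sigma(v_2-\ell)d\ell$, the
first term on the right, multiplied by $F''(v_1-v_2)$, equals
\[
2\int_\R\Big(|\nabla u_\ell(x+y)|\,|\nabla u_\ell(x)|
-\nabla u_\ell(x+y)\cdot\nabla u_\ell(x)\Big)d\ell .
\]
We integrate \eqref{eq:doubling} against $\tilde\varrho(y)dy$, where
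$\tilde\varrho=\varrho_R*\varrho_R$. As $\varrho$ is even, this yields
\begin{equation}\label{eq:excess1}
2\int_\R\av{M_\ell^2-|V_\ell|^2}d\ell\le C+C\frac{R^2}\sigma+I,
\end{equation}
where
\begin{gather*}
I:=\int_{\R^d}\tilde\varrho(y)\av{q(v_1,v_2)\nabla v_1\cdot\nabla v_2}dy,\\
q(\xi,\zeta):=F''(\xi-\zeta)\big(\sqrt{a(\xi)}-\sqrt{a(\zeta)}\big)^2 .
\end{gather*}

It remains to bound $I$. The function $q$ is bounded, continuous and symmetric,
so
\[
Q(\xi,\zeta):=-\frac12\int_\zeta^\xi\!\!\int_\zeta^\xi q(\xi',\zeta')d\xi'd\zeta'
\]
satisfies $\partial_\zeta\partial_\xi Q=q$. With $x'=x+y$ we thus have
$q(v_1,v_2)\nabla v_1\cdot\nabla v_2=\nabla_x\cdot\nabla_{x'}Q(v(x'),v(x))$. We
integrate by parts in $x$ and in $x'$ and use \eqref{eq:kernel} to get
\[
I=-\int\Delta\tilde\varrho(y)\av{Q(v_1,v_2)}dy
\le\frac C{R^2}\int\tilde\varrho(y)\av{|Q(v_1,v_2)|}dy .
\]
Let $\bar q(\xi)=\int q(\xi,\zeta)d\zeta$. Then $|Q(v_1,v_2)|$ is at most the
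integral of $\bar q$ over the interval between $v_1$ and $v_2$. Consequently
\[
|Q(v_1,v_2)|\le\int_\R\bar q(\xi)\,\one_{E(\max\{S,|\xi|\},y)}\,d\xi .
\]
By \eqref{eq:cross} and $\int|y|^2\tilde\varrho(y)dy\le CS^{2\alpha}$,
\begin{equation}\label{eq:I}
I\le\frac{CA}{R^2}\int_\R\bar q(\xi)\max\{S,|\xi|\}^\theta d\xi .
\end{equation}
The function $F''$ is a probability density supported in $[-2\sigma,2\sigma]$.
Moreover, $|(\sqrt a)'(\xi)|\le|\xi|^{(m-3)/2}$ almost everywhere, and
$a(\xi)\le|\xi|^{m-1}$ for $|\xi|\le1$. Hence
\[
\bar q(\xi)\le C\sigma^2|\xi|^{m-3}\ \text{ for }|\xi|\ge4\sigma,\qquad
\int_{|\xi|\le4\sigma}\bar q\le2\int_{|\xi|\le6\sigma}a\le C\sigma^m .
\]
Since $m+\theta<2$, the integral in \eqref{eq:I} is at most
$C\sigma^mS^\theta+C\sigma^2S^{m-2+\theta}\le C\sigma^mS^\theta$. Together with
\eqref{eq:excess1} this proves the lemma.
\end{proof}

We now compare the layer at height $s$ with the layer at a much larger height
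$\Lambda s$.

\begin{lem}\label{lem:layer}
For $\Lambda\ge K\ge2$ and $\ve\le s\le1/\Lambda$,
\[
D\big(s,(Ks)^\alpha\big)\le CK\Lambda^{\theta-\alpha}As^\theta+C_\Lambda s .
\]
\end{lem}

\begin{proof}
We use $u_\ell,M_\ell,V_\ell$ with the following scales:
\begin{gather*}
S=\Lambda s,\qquad\sigma=\Lambda^{-(2d+2)/m}s,\qquad w=s^{\alpha-1},\\
\lambda=s^\alpha/\Lambda\ \le\ h=(Ks)^\alpha\ \le\ R=S^\alpha .
\end{gather*}
Note that $\sigma\le s/16$. Let $L=\{\ell:\frac54s\le|\ell|\le\frac74s\}$. For
$\ell\in L$, the function of $v$ that defines $u_\ell$ varies only on
$[\ell-\sigma,\ell+\sigma]$. This interval lies in $[s,2s]$ or in $[-2s,-s]$, and
the total increment is between $cw$ and $Cw$. It follows that
\begin{gather}
\one_{\{|v|\le s,\ |v(\cdot+y)|\ge2s\}}
\le\frac Cw\fint_L|\delta_yu_\ell|\,d\ell,\label{eq:u1}\\
|\delta_yu_\ell|\le Cw\,\one_{E(S,y)}\quad\text{for }\ell\in L.\label{eq:u2}
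\end{gather}
By the Cauchy--Schwarz inequality and \eqref{eq:diss},
\begin{equation}\label{eq:u3}
\fint_L\av{|\nabla u_\ell|}d\ell
\le\frac Cs\av{\one_{\{|v|\le2s\}}\sqrt{a(v)}\,|\nabla v|}\le CAs^{\theta-1}.
\end{equation}

Let $P^h(z)=|z|^{1-d}\one_{\{|z|\le h\}}$, so that $\int P^h=Ch$. For $u\in H^1$
we have the pointwise Poincar\'e inequality
$\fint_{|y|\le h}|\delta_yu|\,dy\le CP^h*|\nabla u|$ almost everywhere. With
\eqref{eq:u1} it gives
\begin{equation}\label{eq:D}
D(s,h)\le\frac Cw\fint_L\av{\one_{\{|v|\le s\}}\,P^h*|\nabla u_\ell|}d\ell .
\end{equation}
Put $\nu=\Lambda^{-2d}w/R$ and $Z_\ell=\{M_\ell\le\nu\}$. Let $D_1$ and $D_2$ be
the contributions of $Z_\ell$ and of its complement to the right side of
\eqref{eq:D}.

\emph{Estimate of $D_1$.} We have $P^h\le P^\lambda+C\lambda^{1-d}R^d\varrho_R$
and $R/\lambda\le\Lambda^2$. So on $Z_\ell$,
\[
P^h*|\nabla u_\ell|\le P^\lambda*|\nabla u_\ell|
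+C(R/\lambda)^{d-1}\Lambda^{-2d}w
\le P^\lambda*|\nabla u_\ell|+C\Lambda^{-2}w .
\]
By \eqref{eq:u3},
\[
D_1\le C\frac\lambda wAs^{\theta-1}+C\Lambda^{-2}\mu(s)
\le C\Lambda^{-1}As^\theta .
\]

\emph{Estimate of $D_2$.} Fix $(\omega,t)$ and let
$Y_\ell=\{M_\ell\ge e^{-2}\nu\}$. By \eqref{eq:kernel}, $Y_\ell$ contains the
ball of radius $2R$ around each point of $Z_\ell^c$. Since $h\le R$, it follows
that $\varrho_R*\one_{Y_\ell}\ge c$ at every point within distance $h$ of
$Z_\ell^c$. Hence $P^h*\one_{Z_\ell^c}\le Ch\,\varrho_R*\one_{Y_\ell}$. Both
kernels are even, so
\[
\int_{Z_\ell^c}P^h*|\nabla u_\ell|\,dx\le Ch\int_{Y_\ell}M_\ell\,dx .
\]
On $Y_\ell$ we have
\[
M_\ell\le|V_\ell|+\frac{M_\ell^2-|V_\ell|^2}{M_\ell}
\le|V_\ell|+\frac{e^2}\nu\big(M_\ell^2-|V_\ell|^2\big).
\]
Since $V_\ell=\nabla\varrho_R*u_\ell$ and $\nabla\varrho_R$ has mean zero,
\eqref{eq:kernel}, \eqref{eq:u2} and \eqref{eq:cross} imply
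\[
\av{|V_\ell|}\le\frac{Cw}R\int\varrho_R(y)\av{\one_{E(S,y)}}dy
\le\frac{Cw}RAS^\theta .
\]
We now use $|L|=s$, $w^2s=s^m$, $h\le R$ and Lemma \ref{lem:excess} to obtain
\[
D_2\le C\frac hRAS^\theta+C\Lambda^{2d}\frac{R^2}{s^m}
\Big(1+\frac{R^2}\sigma+A\frac{\sigma^mS^\theta}{R^2}\Big).
\]
The first term equals $CK^\alpha\Lambda^{\theta-\alpha}As^\theta$. Because
$R^2=\Lambda^{1+m}s^{1+m}$, the first two terms in the bracket contribute at
most $C_\Lambda s$. The last one contributes
$C\Lambda^{2d}(\sigma/s)^mAS^\theta\le C\Lambda^{-1}As^\theta$. Finally,
$\Lambda^{-1}\le\Lambda^{\theta-\alpha}$ and $K^\alpha\le K$, which completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fd}]
Existence and uniqueness were shown in Lemma \ref{lem:approx}.

\textbf{Step 1: Negative moments.} Let $\theta\in(0,\alpha)$. By Lemmas
\ref{lem:noise} and \ref{lem:layer}, for $\Lambda\ge K\ge2$ and
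$\ve\le s\le s_0:=r_0/\Lambda$,
\[
s^{-\theta}\mu(s)\le C\big(K^{\theta-1}+K^2\Lambda^{\theta-\alpha}\big)A+C_\Lambda .
\]
Choose first $K$ and then $\Lambda$ so large that the coefficient of $A$ is at
most $1/2$. These choices do not depend on $\ve$. For $s\ge s_0$ we have
$s^{-\theta}\mu(s)\le Ts_0^{-\theta}$. Thus
$A\le1+A/2+C_\Lambda+Ts_0^{-\theta}$. As $A$ is finite, it is bounded
independently of $\ve$. Lemma \ref{lem:approx} and Fatou's lemma give
\[
\av{\one_{\{|X|<s\}}}\le Cs^\theta\quad\text{for all }s>0.
\]
Since $\theta<\alpha$ was arbitrary, $\av{|X|^{-\theta}}<\infty$ for every
$\theta\in[0,\alpha)$.

\textbf{Step 2: The energy estimate.} Let $\theta\in[0,1)$ and
$\gamma=\alpha-\theta/2$. We claim that
\begin{equation}\label{eq:energy}
\frac m{\gamma^2}\,\E\int_0^T\|\nabla X_t^{[\gamma]}\|_2^2\,dt
\le C\int|x_0|^{2-\theta}dx+\frac12\av{G|X|^{-\theta}}.
\end{equation}
Take $F_n''(r)=\min\{|r|^{-\theta},n\}$ in \eqref{eq:entropy}. Then
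$F_n(r)\le C|r|^{2-\theta}$. The left side of \eqref{eq:entropy} equals
$\av{|\nabla\Gamma_{n,\ve}(X^\ve)|^2}$, where
$\Gamma_{n,\ve}(r)=\int_0^r\sqrt{F_n''a_\ve}$. As $\ve\to0$, the functions
$\Gamma_{n,\ve}$ converge locally uniformly, with a uniform linear growth bound,
to
\[
\Gamma_n(r)=\int_0^r\sqrt{mF_n''(\xi)|\xi|^{m-1}}\,d\xi .
\]
Hence $\Gamma_{n,\ve}(X^\ve)\to\Gamma_n(X)$ in $L^2$. Also
$\av{GF_n''(X^\ve)}\to\av{GF_n''(X)}$, because $F_n''$ is bounded and continuous.
By weak lower semicontinuity, $\av{|\nabla\Gamma_n(X)|^2}$ is at most the right
side of \eqref{eq:energy}. As $n\to\infty$, $\Gamma_n(X)$ converges to
$\frac{\sqrt m}\gamma X^{[\gamma]}$ in $L^2$, and \eqref{eq:energy} follows.

By Step 1 we conclude that $X^{[\gamma]}\in L^2(\Omega\times(0,T);H^1)$ for
$\gamma\in(\alpha/2,\alpha]$. The value $\gamma=m$ lies in this range exactly
when $m>1/3$. This proves (2).

\textbf{Step 3: Divergence at $\theta=\alpha$.} Suppose that
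$\av{|X|^{-\alpha}}<\infty$. By \eqref{eq:energy} with $\theta=\alpha$, for almost
every $(\omega,t)$ the function $u=X_t^{[\alpha/2]}$ satisfies $u\in H^1$ and
$1/u\in L^2$. By Lemma \ref{lem:sign}, $X_t$ is then positive almost everywhere
or negative almost everywhere. This is impossible, since $X_t$ has mean zero.
Hence $\av{|X|^{-\theta}}=\infty$ for all $\theta\ge\alpha$, and (1) is proved.

\textbf{Step 4: The case $m\le1/3$.} Fix $t_0\in[0,T)$ and define the stopping
time
\[
\tau:=\inf\Big\{t\ge t_0:\int_{t_0}^t\|\nabla X_s^{[m]}\|_2^2ds>1\Big\}\wedge T.
\]
By monotone convergence, $J:=\nabla X^{[m]}$ satisfies
$\int_{t_0}^\tau\|J\|_2^2ds\le1$. Thus \eqref{eq:ito} applies to $X$ on
$[t_0,\tau]$. We use it with $\zeta=1$, $F_n(0)=F_n'(0)=0$ and
$F_n''(r)=\min\{m|r|^{m-1},n\}$. The chain rule gives
$\nabla X=\frac1m|X|^{1-m}J$, so $F_n''(X)\nabla X\cdot J\le|J|^2$. Since
$0\le F_n(r)\le|r|^{m+1}$, we find
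\[
\frac12\E\int_{t_0}^\tau\!\!\int GF_n''(X)dx\,dt
\le1+\E\int|X_\tau|^{m+1}dx\le C .
\]
Letting $n\to\infty$ yields $\E\int_{t_0}^\tau\int|X|^{m-1}dx\,dt<\infty$.

Therefore, for almost every $(\omega,t)$ with $t_0<t<\tau$, the function
$u=X_t^{[m]}$ belongs to $H^1$ and $|u|^{-(1-m)/m}$ is integrable. As
$(1-m)/m\ge2$, we get $1/u\in L^2$. As in Step 3, this contradicts
$\int X_t\,dx=0$. Hence $\tau=t_0$ almost surely.

If $\int_{t_0}^{t_1}\|\nabla X_t^{[m]}\|_2^2dt$ were finite for some $t_1>t_0$,
we would have $\tau>t_0$. Letting $t_0$ range over the rationals proves (3).
\end{proof}

\section{Total variation flow in one and two dimensions}\label{sec:tv}

Let $\cO\subseteq\R^d$ be a bounded Lipschitz domain with $d\le2$. For
$v\in L^2(\cO)$ let $\vp(v)\in[0,\infty]$ be the total variation on $\R^d$ of the
extension of $v$ by zero, and let $\partial\vp$ be its subgradient in $L^2(\cO)$.
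The total variation flow with zero Dirichlet boundary conditions is
\begin{equation}\label{eq:tv}
dX_t\in-\partial\vp(X_t)dt+\sum_{k=1}^\infty g_k(\cdot,X_t)d\beta^k_t .
\end{equation}
We assume that the noise separates points in the following sense.
\begin{enumerate}
\item[(S)] The $g_k:\cO\times\R\to\R$ are continuous and
$\sum_kg_k(x,r)^2\le C(1+r^2)$. For almost every $(x,y)\in\cO^2$ and all
$r\ne0$, there is a $k$ with $g_k(x,r)\ne g_k(y,r)$.
\end{enumerate}

\begin{example}
Let the $f_k$ be continuous with $\sum_kf_k^2$ bounded. Suppose that all level
sets of one $f_k$ are Lebesgue null. This is the case for an eigenfunction of the
Dirichlet Laplacian, by analyticity. Then (S) holds for the additive noise
$g_k(x,r)=f_k(x)$ and for the linear multiplicative noise $g_k(x,r)=f_k(x)r$.
\end{example}

\begin{defn}
Let $0\le t_0<t_1\le T$. An adapted process
$X\in L^2(\Omega;C([t_0,t_1];L^2(\cO)))$ is a \emph{strong solution} to
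\eqref{eq:tv} on $[t_0,t_1]$ if there is a progressively measurable
$\eta\in L^2(\Omega\times(t_0,t_1);L^2(\cO))$ with $\eta\in-\partial\vp(X)$
almost everywhere such that, $\PP$-a.s.,
\begin{equation}\label{eq:tv-strong}
X_t=X_{t_0}+\int_{t_0}^t\eta_s\,ds+\sum_k\int_{t_0}^tg_k(\cdot,X_s)d\beta^k_s
\quad\text{for all }t\in[t_0,t_1].
\end{equation}
\end{defn}

The generalized strong solutions of \cite{GR17} are strong in this sense on
$[t_0,T]$ for every $t_0>0$.

\begin{thm}\label{thm:tv}
Let $d\le2$ and assume (S). Every strong solution to \eqref{eq:tv} on
$[t_0,t_1]$ vanishes identically. In particular, for additive noise there is no
strong solution on any time interval, and for $x_0\ne0$ there is no generalized
strong solution.
\end{thm}

\begin{proof}
Choose jointly measurable versions of $X$ and $\eta$. By the stochastic Fubini
theorem, for almost every $x$ the right side of \eqref{eq:tv-strong} defines a
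real continuous semimartingale $\xi^x$, and $\xi^x_t=X_t(x)$ for almost every
$(\omega,t,x)$. For almost every $(x,y)$, the semimartingale $N=\xi^x-\xi^y$
satisfies
\[
d\langle N\rangle_t=\sum_k\big|g_k(x,X_t(x))-g_k(y,X_t(y))\big|^2dt .
\]
The occupation times formula \cite[Chapter VI, Corollary 1.6]{RY99} gives
$\int\one_{\{N_t=0\}}d\langle N\rangle_t=0$. By (S), the set of
$(\omega,t,x,y)$ with $X_t(x)=X_t(y)\ne0$ is therefore null. Hence, for almost
every $(\omega,t)$, the function $X_t$ takes no nonzero value on a set of
positive measure.

On the other hand, $\partial\vp(X_t)\ne\emptyset$ for almost every $(\omega,t)$.
Lemma \ref{lem:facet} now gives $X_t=0$ almost everywhere, and by continuity for
all $t$. For additive noise, $X\equiv0$ does not satisfy \eqref{eq:tv-strong},
because the martingale part is nonzero.
\end{proof}

\appendix
\section{Two properties of Sobolev and BV functions}

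We prove the two deterministic facts used above. The second is a version of the
well-known formation of flat regions in the total variation flow
(cf. \cite{ACM04}).

\begin{lem}\label{lem:sign}
If $u\in H^1(\T^d)$ and $1/u\in L^2(\T^d)$, then $u>0$ almost everywhere or $u<0$
almost everywhere.
\end{lem}

\begin{proof}
Note that $u\ne0$ almost everywhere. Let $u_n=\max\{-1,\min\{nu,1\}\}$. Since
$|\nabla u|/|u|\in L^1$,
\[
\|\nabla u_n\|_1\le\int_{\{|u|<1/n\}}\frac{|\nabla u|}{|u|}dx\to0 .
\]
Also $u_n\to u/|u|$ in $L^1$. Hence $u/|u|$ is constant.
\end{proof}

\begin{lem}\label{lem:facet}
In the setting of Section \ref{sec:tv}, let $v\ne0$ and
$\partial\vp(v)\ne\emptyset$. Then $\{v=r\}$ has positive measure for some
$r\ne0$.
\end{lem}

\begin{proof}
Let $\zeta\in\partial\vp(v)$. By symmetry we may assume that
$r:=\operatorname{ess\,sup}v\in(0,\infty]$. For $s\in(0,r)$ put
$v_s=(v-s)_+\ne0$. The coarea formula and the subgradient inequality give
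\[
\vp(v_s)=\vp(v)-\vp(v-v_s)\le\int_\cO\zeta v_s\,dx
\le\|\zeta\|_{L^2(\{v>s\})}\|v_s\|_2 .
\]
Since $d\le2$, the Sobolev inequality yields $\|v_s\|_2\le C\vp(v_s)$. Thus
$\|\zeta\|_{L^2(\{v>s\})}\ge1/C$ for all $s\in(0,r)$. Letting $s\uparrow r$ shows
that $r<\infty$ and $|\{v=r\}|>0$.
\end{proof}

\end{document}
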